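\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\TDR}{\mathrm{TDR}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\pizero}{\boldsymbol\pi_0}
\newcommand{\pione}{\boldsymbol\pi_1}

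\title{Exact false discovery rate control and minimax power\\ for graph inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a latent graph in the noisy stochastic block model with $n$ nodes and $Q$ groups. Rebafka, Roquain and Villers showed that a plug-in procedure controls the false discovery rate (FDR) and has the power of an oracle, both up to remainders of order $\sqrt{(\log n)/n}$, provided that the parameters are well estimated and every node is correctly clustered. We construct a procedure whose FDR is at most the nominal level for every $n$ and every parameter. In regular families, its power is within $O((\log Q)/n+Q^2/n^2)$ of the oracle's. No hypothesis is made on an estimator or on the sizes or separation of the groups, and we prove a matching lower bound. In the Gaussian case with unknown null variance, we obtain the same power while controlling the FDR for every deterministic graph and all alternative means. In contrast, a procedure that is valid for arbitrary alternative distributions must lose more than any negative power of $n$.
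\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

Many networks are seen only through a noisy score for each pair of nodes, such as a correlation. The edges must then be selected by testing all pairs at once. A common goal is to keep the false discovery rate \citep{BH} below a level $\alpha$ while making the true discovery rate (TDR) large. In mixture models, this is done by ranking the hypotheses by their posterior null probabilities, called $\ell$-values or local FDRs \citep{Efron,SC}. In a network, the $\ell$-value of a pair depends on the roles of its two nodes, which have to be learned from the same scores. This paper determines how much power that learning costs.

\subsection{Noisy stochastic block model}

\citet{RRV}, hereafter RRV, formalized the problem through the noisy stochastic block model (NSBM). They plug a variational EM estimator and clustering into an oracle procedure $\varphi^*$, which knows the parameters and the groups. When the relevant moduli of continuity are Lipschitz, their main theorems (Section~5 there) give
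\begin{equation}\label{eq:old}
\max\big\{\FDR(\varphi^{\rm VEM})-\alpha,\ \TDR(\varphi^*)-\TDR(\varphi^{\rm VEM})\big\}\le O\big(\sqrt{(\log n)/n}\big)+\eta_n .
\end{equation}
Here $\eta_n$ is the probability that some node is misclassified or that the estimation error exceeds $\sqrt{(\log n)/n}$. Its smallness is a hypothesis. The journal version \citep{RRV2} also controls the FDR up to remainder terms. The method has since been adapted to Gaussian graphical models \citep{Kilian} and to bipartite graphs \citep{Ma}. In their discussion, RRV leave open whether guarantees can be obtained when the true graph is deterministic.

\subsection{False discovery rate in finite samples}

Several methods learn a ranking of the hypotheses while keeping exact FDR control, for example by masking \citep{LF} or by cross-weighting \citep{IH}. Exact control has been combined with conjectured optimal power in linear models \citep{ALM}, and with asymptotic oracle power in a sparse hierarchical model \citep{IR}. When the null law is unknown and the alternatives are arbitrary, the oracle can be mimicked only under sparsity \citep{RV}. \citet{NW} identified the first-order limits of FDR control in the two-group model. We are not aware of an earlier sharp rate for the loss of power in the NSBM.

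Our construction borrows several ideas. Splitting the hypotheses into folds comes from \citet{IH}. Bounding a functional over all models that fit the data goes back at least to \citet{Donoho}; see also \citet{CJL} and \citet{IW}. Fourier methods for the null proportion are developed in \citet{Jin}. The quadratic loss of a plug-in rule under a margin condition is standard in classification \citep{AT}. Finally, $(\log Q)/n+Q^2/n^2$ is the minimax rate for estimating a block matrix in squared error \citep{GLZ,GLMZ}. Our estimator and the priors in our lower bound are modelled on that work.

\subsection{Presentation of the paper}

Put
\[
\eps_{n,Q}=\frac{\log Q}{n}+\frac{Q^2}{n^2},\qquad n,Q\ge2 .
\]
We prove the following results for a new procedure.
\begin{itemize}
\item Its FDR is at most $\alpha$ for all $n$, all parameters and all density families (Theorem~\ref{th:fdr}).
\item In regular families it loses $O(\eps_{n,Q})$ in TDR (Theorem~\ref{th:tdr}). For fixed $Q$, this replaces the right side of \eqref{eq:old} by $O(1/n)$. The bound holds even when the groups cannot be recovered.
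\item No FDR-controlling procedure has a better worst-case rate (Theorem~\ref{th:lower}).
\item In both Gaussian models of RRV, the control extends to all deterministic graphs (Theorem~\ref{th:fixed}). Some restriction on the alternatives is necessary for this (Proposition~\ref{pr:free}).
\end{itemize}
The main step is to calibrate the threshold at a cost that is \emph{quadratic} in the estimation error, whereas the analysis behind \eqref{eq:old} pays a linear cost.

Section~\ref{sec:setting} fixes the model and criteria. Sections~\ref{sec:est} and~\ref{sec:proc} define the estimator and the procedure. The results are stated in Section~\ref{sec:theory}, discussed in Section~\ref{sec:disc} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:supp} contains the auxiliary lemmas.

\section{Setting}\label{sec:setting}

Let $\cA=\{(i,j):1\le i<j\le n\}$ and $m=|\cA|\ge n^2/4$. We write $\av u_e=m^{-1}\sum_{e\in\cA}u_e$ and use the convention $0/0=0$.

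\subsection{Noisy stochastic block model}

An \emph{edge parameter} is a point $\xi=(w,\nu_0,\nu)$ of an open set $\Xi\subset\R^d$, with $w\in(0,1)$. It specifies a null law $G_{0,\xi}$, which depends only on $\nu_0$, and an alternative law $G_{1,\xi}$. Both have densities $g_{0,\xi},g_{1,\xi}$ on $\R$, jointly measurable in $(\xi,x)$. Set
\[
F_\xi=(1-w)G_{0,\xi}+wG_{1,\xi},\qquad
\ell(x,\xi)=\frac{(1-w)g_{0,\xi}(x)}{(1-w)g_{0,\xi}(x)+wg_{1,\xi}(x)} .
\]
Let $\Gamma_\xi$ be the distribution function of $\ell(X,\xi)$ when $X\sim F_\xi$.

A parameter $\theta\in\Theta_Q$ consists of a probability vector $\pi$ on $\{1,\dots,Q\}$ and a symmetric array $\xi_{q,l}=(w_{q,l},\nu_0,\nu_{q,l})\in\Xi$. The $\pi_q$ may vanish and the $\xi_{q,l}$ may coincide. Under $\P_\theta$, the groups $Z_1,\dots,Z_n$ are i.i.d.\ with law $\pi$. For $e=(i,j)$, put $\xi_e=\xi_{Z_i,Z_j}$. Given $Z$, the pairs $(A_e,X_e)$ are independent, $A_e$ is Bernoulli with mean $w_{Z_i,Z_j}$, and $X_e\sim G_{A_e,\xi_e}$. Only $X$ is observed. We write $\ell_e=\ell(X_e,\xi_e)=\P_\theta(A_e=0\mid X,Z)$ and $\Gamma_\theta(t)=\P_\theta(\ell_e\le t)$, and we let $\pione=1-\pizero=\P_\theta(A_e=1)$.

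The two Gaussian models of RRV have $G_{0,\xi}=\cN(0,\sigma_0^2)$ with $\sigma_0>0$ unknown, and
\[
\Xi_=:\ G_{1,\xi}=\cN(\mu,\sigma_0^2),\ \mu\ne0;\qquad\qquad
\Xi_+:\ G_{1,\xi}=\cN(\mu,\sigma^2),\ \mu\in\R,\ \sigma>\sigma_0 .
\]

\subsection{Deterministic graphs}

A \emph{configuration} $M=(G_0,(p_e,G_e)_{e\in\cA})$ is a law under which the pairs $(A_e,X_e)$ are independent, $\P(A_e=0)=p_e$, and $X_e$ has law $G_0$ if $A_e=0$ and $G_e$ otherwise. The law of $X_e$ is then $M_e=p_eG_0+(1-p_e)G_e$. Deterministic graphs correspond to $p_e\in\{0,1\}$. We use three classes of configurations:
\begin{itemize}
\item $\cM_Q$: the conditional laws $M^{\theta,z}$ of the NSBM given $Z=z$, for $\theta\in\Theta_Q$ and $z\in\{1,\dots,Q\}^n$;
\item $\cM_=$: $G_0=\cN(0,s^2)$ and $G_e=\cN(\mu_e,s^2)$, with arbitrary $s>0$, $p_e$ and $\mu_e$;
\item $\cM_{+,K}$: $G_0=\cN(0,s^2)$ and $G_e=\cN(\mu_e,s_e^2)$, with arbitrary $s>0$ and $p_e$, where $s_e\ge s$ and $(\mu_e,s_e)$ takes at most $K$ values.
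\end{itemize}

\subsection{Criteria}

Fix $\alpha\in(0,1)$. A procedure $\varphi\in\{0,1\}^\cA$ is a function of $X$ and of independent random variables. Its FDR is the expectation of $\FDP=\av(1-A_e)\varphi_e/\av\varphi_e$, and $\TDR(\theta,\varphi)=\pione^{-1}\E_\theta[\av A_e\varphi_e]$. For a distribution function $\Gamma$ on $[0,1]$, let
\[
J_\Gamma(t)=\int_{[0,t]}(u-\alpha)\,d\Gamma(u),\qquad t_\Gamma=\sup\{t\in[0,1]:J_\Gamma(t)\le0\},\qquad r_\Gamma=\Gamma(t_\Gamma).
\]
The oracle of RRV is $\varphi_e^*=\ind{\ell_e\le t^*}$, where $t^*=t_{\Gamma_\theta}$. In all cases below $J_{\Gamma_\theta}(t^*)=0$, so that
\begin{equation}\label{eq:oracle}
\pione\TDR(\theta,\varphi^*)=(1-\alpha)\Gamma_\theta(t^*).
\end{equation}
RRV show that $\varphi^*$ maximizes the TDR subject to marginal FDR control. We measure power by the regret
\[
\Reg(\theta,\varphi)=\TDR(\theta,\varphi^*)-\TDR(\theta,\varphi).
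\]

\section{Estimation and clustering by least squares}\label{sec:est}

Let $\rho$ be the standard Cauchy law and $\cH=L^2(\rho;\mathbb C)$, with the real inner product $\langle f,g\rangle=\mathrm{Re}\int f\bar g\,d\rho$. We identify a finite measure on $\R$ with its Fourier transform in $\cH$. This is a kernel embedding \citep{Gretton}. The point mass at $x$ becomes $E_x(u)=\exp(iux)$, which has norm one.

Split the edges into two folds by independent uniform labels $B_e\in\{1,2\}$. An estimator $(\wh\xi_e)\in\Xi^\cA$ is \emph{cross-fitted} if each $\wh\xi_e$ depends only on $B$ and on $(X_{e'}:B_{e'}\neq B_e)$. Its error in the NSBM is measured by
\[
\delta_e=|\wh\xi_e-\xi_e|\wedge1,\qquad\delta^2=\av\delta_e^2 .
\]

Our default estimator is the following. Call $\Phi\in\cH^\cA$ a block array if, for some $z\in\{1,\dots,Q\}^n$, the entry $\Phi_{(i,j)}$ depends only on $\{z_i,z_j\}$. For $k=1,2$, let $\wh\Phi^k$ minimize
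\[
\sum_e\big\|2\cdot\ind{B_e\ne k}E_{X_e}-\Phi_e\big\|^2
\]
over block arrays. Put $\wh\Phi_e=\wh\Phi_e^{B_e}$, and let $\wh\xi_e$ minimize $\|F_\xi-\wh\Phi_e\|$ over $\xi\in\Xi$ up to an error $1/n$.

\begin{proposition}\label{pr:ls}
Let $\wh\cM_Q=\{M\in\cM_Q:\av\|M_e-\wh\Phi_e\|^2\le4000\,\eps_{n,Q}\}$. Then $\P_M(M\notin\wh\cM_Q)\le1/n$ for every $M\in\cM_Q$.
\end{proposition}

\section{New procedure for graph inference}\label{sec:proc}

\subsection{Cross-fitted $\ell$-values}

Given a cross-fitted estimator, let $\wh\ell_e=\ell(X_e,\wh\xi_e)$. Rejecting when $\wh\ell_e\le t$ gives the proportions of discoveries and of false discoveries
\[
R(t)=\av\ind{\wh\ell_e\le t},\qquad V(t)=\av(1-A_e)\ind{\wh\ell_e\le t}.
\]
A configuration $M$ predicts that $V(t)$ is close to
\[
v_M(t)=\av\,p_e\,G_0\{x:\ell(x,\wh\xi_e)\le t\}.
\]
To measure how well $M$ fits the data, define a seminorm on $\cH^\cA$ by
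\[
[\![\Phi]\!]^2=\int_{\R^d}\big\|\av\exp(i\,y\cdot\wh\xi_e)\Phi_e\big\|^2\rho^{\otimes d}(dy).
\]
Set $D_M=[\![(E_{X_e}-M_e)_e]\!]$ and $D(M,M')=[\![(M_e-M'_e)_e]\!]$. Note that $D(M,M')\le D_M+D_{M'}$.

\subsection{Worst-case $q$-values}

Let $\wh\cM$ be a class of configurations, possibly depending on the data, and let $D_*=\inf_{M\in\wh\cM}D_M$. When $R(t)>0$, define
\begin{equation}\label{eq:q}
\wh q(t)=\sup_{M\in\wh\cM}\Big\{\frac{v_M(t)}{R(t)}-n\,(D_M^2-D_*^2)\Big\}+\frac{21}{nR(t)^2}.
\end{equation}
Thus each configuration proposes a value for the FDP, which is discounted by its lack of fit. Our classes have Borel parametrizations in finite dimension, so these extrema are universally measurable.

\subsection{New procedure}

We set
\begin{equation}\label{eq:proc}
\wh\varphi_e=\ind{\wh\ell_e\le\wh t\,},\qquad\wh t=\max\{\wh\ell_e:e\in\cA,\ \wh q(\wh\ell_e)\le\alpha\}.
\end{equation}
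Nothing is rejected if this set or $\wh\cM$ is empty. We write $\varphi^Q$ for the procedure that uses the default estimator and $\wh\cM=\wh\cM_Q$. In the Gaussian models, $\varphi^=$ and $\varphi^{+,K}$ denote the procedures that use $\wh\cM=\cM_=$ and $\wh\cM=\cM_{+,K}$.

\section{Theoretical results}\label{sec:theory}

\subsection{Assumptions and notation}

FDR control needs no regularity. For power, fix a compact set $\cK\subset\Xi$ and a compact interval $I\subset(\alpha,1)$, neither of which is known to the procedure. For $\xi=(w,\nu_0,\nu)$, let
\[
a(\xi,\xi',t)=(1-w)G_{0,\xi}\{x:\ell(x,\xi')\le t\}=\int\ell(x,\xi)\ind{\ell(x,\xi')\le t}\,F_\xi(dx).
\]

\begin{assumption}[Regularity]\label{as:reg}
There is a constant $L$ such that:
\begin{itemize}
\item[(i)] $\{x:\ell(x,\xi')=t\}$ is Lebesgue-null for $\xi'\in\Xi$ and $t\in I$;
\item[(ii)] $\xi\mapsto F_\xi\in\cH$ is $C^\infty$, and $|\xi-\xi'|\wedge1\le L\|F_\xi-F_{\xi'}\|$ for $\xi\in\cK$ and $\xi'\in\Xi$;
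\item[(iii)] $\sup_x|\ell(x,\xi)-\ell(x,\xi')|\le L(|\xi-\xi'|\wedge1)$ for $\xi\in\cK$ and $\xi'\in\Xi$;
\item[(iv)] $a$ is $C^\infty$ on a neighbourhood of $\{(\xi,\xi,t):\xi\in\cK,\ t\in I\}$.
\end{itemize}
\end{assumption}

This assumption concerns only the two-component mixture on a single edge. It asks for more smoothness than the general theorems of RRV, and it holds in the Gaussian cases where they obtain rates (Lemma~\ref{le:gauss}). By (iv), $\Gamma_\xi$ has the continuous density $t^{-1}\partial_ta(\xi,\xi,t)$ on $I$, which is bounded uniformly in $\xi\in\cK$.

Let $\Theta_Q(\cK)$ be the set of $\theta\in\Theta_Q$ with all $\xi_{q,l}\in\cK$. For $\kappa>0$, let
\[
\Theta_Q(\cK,I,\kappa)=\{\theta\in\Theta_Q(\cK):[t^*-\kappa,t^*+\kappa]\subset I\text{ and }\Gamma_\theta'\ge\kappa\text{ on }[t^*-\kappa,t^*+\kappa]\}.
\]

For the lower bounds, define for $r\in[0,1]$
\[
a_\Gamma(r)=\int_0^r\Gamma^{-1}(u)\,du,\qquad\lambda_\Gamma=\frac{r_\Gamma(1-t_\Gamma)}{t_\Gamma-\alpha},\qquad
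\Psi_\Gamma(r)=r-a_\Gamma(r)-\lambda_\Gamma\Big(\frac{a_\Gamma(r)}r-\alpha\Big).
\]

\begin{assumption}[Concavity]\label{as:conc}
We have $t_\Gamma\in(\alpha,1)$, and $\Gamma$ has a continuous positive density near $t_\Gamma$. Moreover, $r_\Gamma$ is the only maximizer of $\Psi_\Gamma$ on $[0,1]$, and $\Psi_\Gamma''(r_\Gamma)<0$.
\end{assumption}

The first sentence already gives $\Psi_\Gamma(r_\Gamma)=(1-\alpha)r_\Gamma$ and $\Psi'_\Gamma(r_\Gamma)=0$. The second says that the oracle power, as a function of the level, lies strictly below its tangent at $\alpha$. A condition of this kind is needed because otherwise randomizing between two thresholds can outperform $\varphi^*$ \citep{NW}. For every $\alpha$, it holds at suitable Gaussian parameters (Lemma~\ref{le:conc}).

\subsection{Results}

\begin{theorem}[FDR]\label{th:fdr}
Let $n\ge2$ and let the estimator be cross-fitted. For every configuration $M$ with $\P_M(M\notin\wh\cM)\le1/n$, the procedure \eqref{eq:proc} satisfies $\FDR(M,\wh\varphi)\le\alpha$. In particular,
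\[
\FDR(\theta,\varphi^Q)\le\alpha\qquad\text{for all }n\ge2\text{ and }\theta\in\Theta_Q,
\]
and this also holds conditionally on $Z$.
\end{theorem}

\begin{theorem}[TDR]\label{th:tdr}
Under Assumption~\ref{as:reg}, there is a constant $C$, depending only on the density families and on $\alpha,\cK,I,\kappa$, such that for all $n,Q\ge2$ and $\theta\in\Theta_Q(\cK,I,\kappa)$,
\[
\TDR(\theta,\varphi^Q)\ge\TDR(\theta,\varphi^*)-C\Big(\frac{\log Q}n+\frac{Q^2}{n^2}\Big).
\]
\end{theorem}

The constant involves neither $\min_q\pi_q$ nor any distance between the groups. The next result shows that the rate is sharp.

\begin{theorem}[Lower bound]\label{th:lower}
Let $\xi_0\in\Xi$ be such that $\Gamma_{\xi_0}$ satisfies Assumption~\ref{as:conc}, and let $\cK$ be a neighbourhood of $\xi_0$. There are $c>0$ and $n_0$ such that, for $n\ge n_0$ and $2\le Q\le n$, every procedure $\varphi$ with FDR at most $\alpha$ on $\Theta_Q(\cK)$ satisfies
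\[
\sup_{\theta\in\Theta_Q(\cK)}\Reg(\theta,\varphi)\ge c\Big(\frac{\log Q}n+\frac{Q^2}{n^2}\Big).
\]
If $t_{\Gamma_{\xi_0}}$ is interior to $I$ and $\kappa$ is small enough, the same holds with $\Theta_Q(\cK,I,\kappa)$ in place of $\Theta_Q(\cK)$.
\end{theorem}

For procedures that are valid conditionally on $Z$, as ours are, the order $1/n$ is sharp even at a fixed parameter.

\begin{proposition}\label{pr:point}
Under Assumption~\ref{as:reg}, fix $\theta\in\Theta_Q(\cK,I,\kappa)$ such that $\Gamma_\theta$ satisfies Assumption~\ref{as:conc}. Suppose that $\E_\theta[(\ell_{(1,2)}-\alpha)\varphi^*_{(1,2)}\mid Z_1]$ is not almost surely zero. There is $c>0$ such that, for large $n$, every $\varphi$ with $\E_\theta[\FDP\mid Z]\le\alpha$ almost surely has $\Reg(\theta,\varphi)\ge c/n$.
\end{proposition}

\subsection{Application to the Gaussian case}

For $\xi\in\Xi_+$, let $\bar t(\xi)=\max_x\ell(x,\xi)<1$. By Lemma~\ref{le:gauss}, Assumption~\ref{as:reg} always holds for $\Xi_=$, and it holds for $\Xi_+$ when $\bar t(\cK)\cap I=\emptyset$. In these models we can answer the question of RRV on deterministic graphs.

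\begin{theorem}[Deterministic graphs]\label{th:fixed}
Take any cross-fitted estimator. For all $n\ge2$, the FDR of $\varphi^=$ is at most $\alpha$ on $\cM_=$, and that of $\varphi^{+,K}$ is at most $\alpha$ on $\cM_{+,K}$. Moreover, for $\theta\in\Theta_Q(\cK,I,\kappa)$:
\begin{itemize}
\item[(i)] in the model $\Xi_=$, $\Reg(\theta,\varphi^=)\le C(\E_\theta\delta^2+1/n)$;
\item[(ii)] in the model $\Xi_+$, if $\bar t(\cK)\cap I=\emptyset$ and $K\ge Q(Q+1)/2$, then $\Reg(\theta,\varphi^{+,K})\le C_K(\E_\theta\delta^2+1/n)$.
\end{itemize}
The default estimator satisfies $\E_\theta\delta^2\le C\eps_{n,Q}$. The constants depend only on $\alpha,\cK,I,\kappa$, and on $K$ where indicated.
\end{theorem}

\begin{corollary}\label{co:gauss}
Use the default estimator.
\begin{itemize}
\item[(i)] Let $\cK\subset\Xi_=$ be compact, let $0<\gamma<1-\alpha$, and put $\Theta'=\{\theta\in\Theta_Q(\cK):\pizero\ge\alpha+\gamma\}$. Both $\varphi^Q$ and $\varphi^=$ have regret at most $C\eps_{n,Q}$ on $\Theta'$. If $\cK$ is large enough, depending on $\alpha$ and $\gamma$, then uniformly over $n\ge n_0$ and $2\le Q\le n$,
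\[
\inf_{\varphi:\ \FDR\le\alpha\text{ on }\Theta'}\ \sup_{\theta\in\Theta'}\Reg(\theta,\varphi)\asymp\frac{\log Q}n+\frac{Q^2}{n^2}.
\]
\item[(ii)] Fix $\theta\in\Theta_Q$ in the model $\Xi_+$ and $K\ge Q(Q+1)/2$. Both $\varphi^Q$ and $\varphi^{+,K}$ have regret at most $C/n$ for every $\alpha\in(0,\pizero)$, apart from at most $Q(Q+1)/2$ levels. At those levels the regret is at most $o(1)$.
\end{itemize}
\end{corollary}

One could hope for FDR control under completely arbitrary alternatives. This is incompatible with any polynomial rate, even when there is a single group and the null is known.

\begin{proposition}\label{pr:free}
In the model $\Xi_=$, let all $\xi_{q,l}$ equal $\xi_0=(w,1,\mu)$, where $\mu>0$ and $\Gamma_{\xi_0}$ satisfies Assumption~\ref{as:conc}. There is $c>0$ such that, for large $n$, every $\varphi$ with FDR at most $\alpha$ for all configurations with $G_0=\cN(0,1)$ satisfies
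\[
\Reg(\theta,\varphi)\ge c\exp\big(-2\mu\sqrt{\log n}\big).
\]
\end{proposition}

\section{Discussion}\label{sec:disc}

Under exact FDR control, the power lost by not knowing the groups has the order of the squared error of block matrix estimation. Exact clustering is not needed. In the Gaussian model with a common variance, protection against an arbitrary graph with arbitrary means does not change this order.

These results describe statistical limits. The least squares step is combinatorial, and we give no efficient algorithm for the supremum in \eqref{eq:q}. The numerical constants are not tuned for small graphs. Theorem~\ref{th:fixed} does allow a faster estimator, such as a variational EM fit on each fold, at no risk to the FDR.

Our power bounds concern dense graphs, since $w$ stays in a compact subset of $(0,1)$. We leave open the sparse regime, the rate at the exceptional levels of Corollary~\ref{co:gauss}(ii), and the growth of $C_K$.

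\section{Proofs}\label{sec:proofs}

The letters $c,C$ denote positive constants that may change from line to line. They depend only on the quantities allowed in the statement being proved.

\subsection{Proof for Section~\ref{sec:est}}

\begin{proof}[Proof of Proposition~\ref{pr:ls}]
Fix a fold $k$. Let $\Phi=(M_e)_e$, which is a block array, and let $W_e=2\cdot\ind{B_e\ne k}E_{X_e}-M_e$. The $W_e$ are independent and centred. Each has $\E\|W_e\|^2\le4$ and ranges over a set of diameter at most $4$.

Give $\cH^\cA$ the norm $(\sum_e\|\cdot\|^2)^{1/2}$. Let $\Pi_z$ be the projection on the arrays that are constant on the blocks of $z$. Let $u_z$ be the unit vector along $\Phi-\Pi_z\Phi$, or zero if $\Phi=\Pi_z\Phi$. Least squares gives $\|\wh\Phi^k-\Phi\|^2\le2\langle W,\wh\Phi^k-\Phi\rangle$, and hence
\[
\|\wh\Phi^k-\Phi\|^2\le4\max_z\big(\|\Pi_zW\|^2+\langle W,u_z\rangle^2\big).
\]

We have $\|\Pi_zW\|^2=\sum_bT_b^2$, where $b$ runs over at most $Q^2$ blocks and the variables $T_b=|b|^{-1/2}\|\sum_{e\in b}W_e\|$ are independent. The bounded differences inequality gives $\P(T_b\ge2+x)\le\exp(-x^2/8)$. Thus $T_b^2$ is stochastically smaller than $8+16Y$, with $Y$ standard exponential. As $\E\exp(Y/2)=2$, Chernoff's bound gives $\|\Pi_zW\|^2\le32(Q^2+y)$ with probability at least $1-\exp(-y)$. By Hoeffding's inequality, $\langle W,u_z\rangle^2\le8y$ with probability at least $1-2\exp(-y)$.

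Take a union bound over $z$ and $k$, with $y=n\log Q+\log(6n)\le3n\log Q$. With probability at least $1-1/n$,
\[
\sum_e\|\wh\Phi_e-M_e\|^2\le320(Q^2+y)\le960\,n^2\eps_{n,Q}\le3840\,m\,\eps_{n,Q}.\qedhere
\]
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{th:fdr}]
The supremum in \eqref{eq:q} is nonnegative, so nothing is rejected if $\alpha<21/n$. Suppose that $\alpha\ge21/n$, and let $\Delta=\sup_t|V(t)-v_M(t)|$. If $M\in\wh\cM$ and $R=R(\wh t\,)>0$, then
\[
\FDP\le\frac{v_M(\wh t\,)}R+\frac\Delta R\le\Big(\alpha+nD_M^2-\frac{21}{nR^2}\Big)+\Big(\frac{n\Delta^2}{16}+\frac4{nR^2}\Big).
\]
Since $R\le1$ and $\alpha\ge17/n$, it follows that in all cases
\[
\FDP\le\alpha-\frac{17}n+nD_M^2+\frac{n\Delta^2}{16}+\ind{M\notin\wh\cM}.
\]
By Lemma~\ref{le:fluct} and the hypothesis, the last three terms have expectations at most $8/n$, $8/n$ and $1/n$. This proves the first claim. The second follows from Proposition~\ref{pr:ls} by conditioning on $Z$.
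\end{proof}

From now on, $M^0=M^{\theta,Z}$ is the true configuration. Both power theorems rest on the following reduction to a one-sided inequality.

\begin{proposition}\label{pr:main}
Under Assumption~\ref{as:reg}, let $\theta\in\Theta_Q(\cK,I,\kappa)$ and $\eps\ge0$. Suppose that, on an event $\Omega$ of probability at least $1-1/n$, we have $M^0\in\wh\cM$ and
\begin{equation}\label{eq:stab}
v_M(t)\le v_{M^0}(t)+C_0\big(D(M,M^0)+\delta^2+\eps\big)\qquad\text{for all }M\in\wh\cM,\ t\in I.
\end{equation}
Then $\Reg(\theta,\wh\varphi)\le C(\E\delta^2+\eps+1/n)$, where $C$ depends on $C_0$ and on the quantities in Theorem~\ref{th:tdr}.
\end{proposition}

\begin{proof}
Let $I_0=[t^*-\kappa/2,t^*+\kappa/2]$, $v=v_{M^0}$ and $r(t)=\av F_{\xi_e}\{\ell(\cdot,\wh\xi_e)\le t\}$. Put $D_0=D_{M^0}$ and $\Delta=\sup_t|V-v|\vee\sup_t|R-r|$. Lemma~\ref{le:fluct} gives $\E[\Delta+nD_0^2]\le C/n$.

Let $\Gamma_Z=\av\Gamma_{\xi_e}$, $J_Z=J_{\Gamma_Z}$, $J=J_{\Gamma_\theta}$ and
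\[
S_Z=\int(t^*-u)_+\,d\Gamma_Z(u),\qquad S=\E S_Z=(t^*-\alpha)\Gamma_\theta(t^*)\ge\kappa^3/2.
\]
Each of $S_Z$, $J_Z(t^*)$ and $J_Z'(t)$, $t\in I_0$, is a $U$-statistic of order two in $Z$ with kernel bounded by $C$. Their variances are therefore at most $C/n$, whatever $Q$ is. Integrating $J_Z'-J'$ shows that $U=|S_Z-S|+\sup_{I_0}|J_Z-J|$ satisfies $\E U^2\le C/n$.

\emph{Step 1: effect of the estimation error.} Let $t,t'\in I_0$. If $\ind{\ell(x,\wh\xi_e)\le t}\ne\ind{\ell(x,\xi_e)\le t'}$, then $|\ell(x,\xi_e)-t'|\le L\delta_e+|t-t'|$. Since $\Gamma_{\xi_e}'$ is bounded on $I$, such $x$ have $F_{\xi_e}$-measure at most $C(\delta_e+|t-t'|)$. Take $t'=t$ and integrate $\ell(x,\xi_e)-\alpha$. Then take $t'=t^*$ and integrate $t^*-\ell(x,\xi_e)$. This gives, for $t\in I_0$,
\begin{align}
|v(t)-\alpha r(t)-J(t)|&\le C\delta+U,\label{eq:first}\\
t^*r(t)-v(t)&\ge S_Z-C\big(\delta^2+(t-t^*)^2\big).\label{eq:second}
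\end{align}

\emph{Step 2: a comparison threshold.} For $C_1\ge1$ and $c_1\le1$, set
\[
\eta=C_1(\delta^2+\eps+1/n+nD_0^2+\Delta),\qquad\Omega'=\Omega\cap\{\delta+U+\eta\le c_1\}.
\]
We have $J(t^*)=0$ and $J'\ge\kappa^2/2$ on $I_0$. Also, $v-\alpha r$ is continuous on $I_0$ by Assumption~\ref{as:reg}(i). Hence, if $c_1$ is small, \eqref{eq:first} shows that on $\Omega'$ there is $t_0\in I_0$ with
\[
v(t_0)=\alpha r(t_0)-\eta,\qquad|t_0-t^*|\le C(\delta+U+\eta).
\]
Inserting this in \eqref{eq:second} yields
\begin{equation}\label{eq:r}
(t^*-\alpha)r(t_0)\ge S_Z-C(\delta^2+U^2+\eta).
\end{equation}
In particular, $R(t_0)\ge r(t_0)-\Delta\ge S/2$ if $c_1$ is small. We fix such a $c_1$. So far, no constant depends on $C_1$.

\emph{Step 3: this threshold is accepted.} In \eqref{eq:q}, use \eqref{eq:stab} together with $D(M,M^0)\le D_M+D_0$ and $D_*\le D_0$. As $\sup_x(Cx-nx^2)=C^2/(4n)$ and $D_0\le nD_0^2+1/n$, we obtain on $\Omega'$
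\[
\wh q(t_0)\le\frac{v(t_0)}{R(t_0)}+C(\delta^2+\eps+1/n+nD_0^2).
\]
Moreover, $v(t_0)\le\alpha R(t_0)-(\eta-\Delta)$ and $R(t_0)\le1$. Thus $\wh q(t_0)\le\alpha$ once $C_1$ is large. The largest $\wh\ell_e\le t_0$ has the same value of $R$ as $t_0$, and no larger values of $v_M$. Therefore $\wh\varphi$ rejects every edge with $\wh\ell_e\le t_0$.

\emph{Step 4: conclusion.} By \eqref{eq:r}, on $\Omega'$,
\[
\av A_e\wh\varphi_e\ge R(t_0)-V(t_0)\ge(1-\alpha)r(t_0)-2\Delta\ge\frac{1-\alpha}{t^*-\alpha}S_Z-C(\delta^2+U^2+\eta).
\]
The first term on the right is bounded, and its mean is \eqref{eq:oracle}. Markov's inequality gives $1-\P(\Omega')\le1/n+C\,\E[\delta^2+U^2+\eta]$. Take expectations and divide by $\pione\ge c$.
\end{proof}

In the next two proofs, $\chi:\R^d\to[0,1]$ is a smooth function that equals one near $\cK$ and is supported in a small compact neighbourhood of $\cK$ in $\Xi$. Then
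\begin{equation}\label{eq:chi}
\av\big(1-\chi(\wh\xi_e)\big)\le C\delta^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:tdr}]
Let $\Omega=\{M^0\in\wh\cM_Q\}$. We have $\|F_{\wh\xi_e}-F_{\xi_e}\|\le2\|\wh\Phi_e-F_{\xi_e}\|+1/n$. Assumption~\ref{as:reg}(ii) thus gives $\delta^2\le C\eps_{n,Q}$ on $\Omega$. By Proposition~\ref{pr:ls},
\begin{equation}\label{eq:mse}
\E\delta^2\le C\eps_{n,Q}.
\end{equation}
Let $M\in\wh\cM_Q$ have edge parameters $\xi_e'$, and put $\delta'_e=|\xi_e'-\xi_e|\wedge1$. In the same way, $\av(\delta_e')^2\le C\eps_{n,Q}$ on $\Omega$.

By Assumption~\ref{as:reg}(ii), the vectors $\partial_1F_{\xi},\dots,\partial_dF_{\xi}$ are linearly independent for $\xi\in\cK$, and hence on the support of $\chi$. Fix $t\in I$, and let $h(\xi)$ be the vector in their span such that
\[
\langle h(\xi),\partial_jF_\xi\rangle=\chi(\xi)\,\partial_ja(\xi,\xi,t),\qquad1\le j\le d,
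\]
where $\partial_j$ acts on the first argument of $a$. The map $h$ is smooth and compactly supported, with bounds uniform in $t$. We claim that
\[
\big|a(\xi'_e,\wh\xi_e,t)-a(\xi_e,\wh\xi_e,t)-\langle h(\wh\xi_e),F_{\xi_e'}-F_{\xi_e}\rangle\big|\le C\big(\delta_e^2+(\delta_e')^2\big).
\]
If $\delta_e$ and $\delta_e'$ are below a small constant, then $\xi\mapsto a(\xi,\wh\xi_e,t)-\langle h(\wh\xi_e),F_\xi\rangle$ has zero gradient at $\wh\xi_e$, and the claim is Taylor's formula. Otherwise it holds because the left side is bounded. Averaging over $e$ and applying Lemma~\ref{le:dual} gives \eqref{eq:stab} with $\eps=\eps_{n,Q}$. Proposition~\ref{pr:main} and \eqref{eq:mse} conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
FDR control follows from Theorem~\ref{th:fdr}, and the bound on $\E\delta^2$ is \eqref{eq:mse}. In both models $M^0$ belongs to the class, so it suffices to prove \eqref{eq:stab} with $\eps=0$. A competitor $M$ need not be close to $M^0$ on any edge. We therefore replace Taylor's formula by a positivity argument.

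Fix $t\in I$ and a competitor $M$ with null variance $s^2$. Let $p_e$ and $p_e^0\ge c$ be the null probabilities under $M$ and $M^0$. Write $D=D(M,M^0)$, $\tau^2=|s^2-\sigma_0^2|$ and $\bar\tau=\tau\wedge1$. Define
\[
\omega(\xi)=\chi(\xi)\,\cN(0,\sigma_0^2)\{x:\ell(x,\xi)\le t\},\qquad p=\av\omega(\wh\xi_e)p_e,\qquad p^0=\av\omega(\wh\xi_e)p_e^0 .
\]
The rejection regions are described in the proof of Lemma~\ref{le:gauss}. That description shows that $\omega$ is smooth and that $\omega\ge c\chi$, uniformly in $t$ and $\sigma_0$. The two null laws are at total variation distance at most $C\bar\tau^2$. By \eqref{eq:chi}, there is therefore $C_2$ such that
\[
v_M(t)\le(1+C_2\bar\tau^2)p+C\delta^2,\qquad v_{M^0}(t)\ge p^0 .
\]
It remains to show that
\begin{equation}\label{eq:goal}
(1+C_2\bar\tau^2)\,p\le p^0+C(D+\delta^2).
\end{equation}

\emph{Model $\Xi_=$.} Let $\psi$ be the characteristic function of a smooth, even, compactly supported density. It is a real, even Schwartz function, and
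\[
c(y^2\wedge1)\le1-|\psi(y)|\le1-\psi(y)\le Cy^2.
\]
Consider an edge with $\wh\xi_e$ in the support of $\chi$. Its estimated mean $\wh\mu$ and its true mean $\mu^0_e$ satisfy $c\le|\wh\mu|\le C$ and $|\wh\mu-\mu_e^0|\le C\delta_e$. For $k\ge1$, define the nonnegative functions
\[
H(y)=\psi(ky)^2(1-y/\wh\mu)^2,\qquad H_1(y)=(1-\psi(y))(1-\psi(y-\wh\mu)).
\]
Both $H$ and $H_1-1$ have smooth, compactly supported Fourier transforms. So there are Schwartz functions $h$ and $h_1-1$ such that
\[
h*\cN(0,s^2\wedge\sigma_0^2)=H,\qquad h_1*\cN(0,s^2\wedge\sigma_0^2)=H_1.
\]
They depend smoothly on $\wh\mu$, uniformly in $s$. For fixed $k$, Lemma~\ref{le:dual} therefore gives
\begin{equation}\label{eq:use}
\Big|\av\omega(\wh\xi_e)\!\int h\,d(M_e-M_e^0)\Big|+\Big|\av\chi(\wh\xi_e)\!\int h_1\,d(M_e-M_e^0)\Big|\le CD.
\end{equation}
Below, $N$ is a standard normal variable.

Suppose first that $s\le\sigma_0$. Since $H\ge0$ and $H(0)=1$, we have $\int h\,dM_e\ge p_e$. On the other hand, with $c,C$ independent of $k$,
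\begin{align*}
\int h\,dM_e^0&=p_e^0\,\E H(\tau N)+(1-p_e^0)\,\E H(\mu_e^0+\tau N)\\
&\le p_e^0\big(1-c(k^2\tau^2\wedge1)\big)+C\tau^2+C\delta_e^2 .
\end{align*}
If $\tau\le\tau_0$ and $k\ge1/\tau_0$, then $k^2\tau^2\wedge1\ge\tau^2/\tau_0^2$. We can thus fix a small $\tau_0\le1$ such that, for all these $\tau$ and $k$,
\begin{equation}\label{eq:edge}
\int h\,dM_e^0\le\frac{p_e^0}{1+C_2\bar\tau^2}+C\delta_e^2 .
\end{equation}
If $\tau>\tau_0$, then $\int h\,dM^0_e\le\tau_0^{-1}\int H\le C/(k\tau_0)$. Fixing $k$ large makes \eqref{eq:edge} hold in this case too. Together with \eqref{eq:use}, this gives \eqref{eq:goal}.

Suppose now that $s>\sigma_0$, and take $k=1$. We have $H_1(y)\ge c\,(\operatorname{dist}(y,\{0,\wh\mu\})^2\wedge1)$. For any $y$, the variable $y+\tau N$ is at distance at least $\tau/4$ from $\{0,\wh\mu\}$ with probability at least $1/2$. Hence $\int h_1\,dM_e\ge c\bar\tau^2$, whereas $\int h_1\,dM_e^0\le H_1(\mu_e^0)\le C\delta_e^2$. By \eqref{eq:use} and \eqref{eq:chi},
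\[
\bar\tau^2\le C(D+\delta^2).
\]
Next, $\int h\,dM_e\ge p_e\E H(\tau N)\ge p_e-C\bar\tau^2$ and $\int h\,dM_e^0\le p_e^0+C\delta_e^2$. So $p\le p^0+C(\bar\tau^2+\delta^2+D)$, and \eqref{eq:goal} follows.

\emph{Model $\Xi_+$.} The true alternative variances are at least $\sigma_0^2+2c_0$, where $c_0>0$ depends only on $\cK$. We represent a Gaussian law by its pair (mean, variance), and apply Lemma~\ref{le:sep} with $N=2K+1$. For each vector $h$ that it provides, Lemma~\ref{le:dual} gives
\[
|\av\omega(\wh\xi_e)\langle h,M_e-M_e^0\rangle|\le CD.
\]
There are three cases, separated by a constant $\tau_0^2\le c_0$ that is chosen in the first.
\begin{itemize}
\item Suppose $\tau\le\tau_0$. Take $v_0=s^2$ and $\beta=-2C_2\operatorname{sign}(\sigma_0^2-s^2)$. Let $S$ and $S'$ be the alternatives of $M^0$ and of $M$. The set $S$ is at distance at least $c_0$ from $(0,v_0)$, so the bound on $\|h\|$ does not depend on $\tau_0$. For small $\tau_0$,
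\[
H(0,\sigma_0^2)\le1-2C_2\tau^2+C\tau^4\le(1+C_2\bar\tau^2)^{-1}.
\]
Since $p\le p^0H(0,\sigma_0^2)+CD$, we get \eqref{eq:goal}.
\item Suppose $s^2<\sigma_0^2-\tau_0^2$. Take $v_0=s^2$ and $\beta=0$. Let $S$ contain all components of $M^0$, including its null, and let $S'$ be the alternatives of $M$. Then $p\le CD$, which gives \eqref{eq:goal}.
\item Suppose $s^2>\sigma_0^2+\tau_0^2$. Take $v_0=\sigma_0^2$ and $\beta=0$. Let $S$ contain the alternatives of $M^0$ and all components of $M$. Then $p^0\le CD$. But $p^0\ge c-C\delta^2$ by \eqref{eq:chi}. So $D+\delta^2\ge c$, and \eqref{eq:goal} holds because its left side is bounded.\qedhere
\end{itemize}
\end{proof}

\subsection{Proofs of the lower bounds}

For a procedure $\varphi$, put $r=\av\varphi_e$ and $a=\av\ell_e\varphi_e$. Conditioning on $(X,Z,\varphi)$ gives
\begin{equation}\label{eq:post}
\FDR(\theta,\varphi)=\E_\theta[a/r],\qquad\pione\TDR(\theta,\varphi)=\E_\theta[r-a].
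\end{equation}
We use Lemma~\ref{le:lagr} and its notation $\wh\Gamma$, $\zeta$ and $\Loss$. With $\Gamma_Z=\av\Gamma_{\xi_e}$ as before, \eqref{eq:sym} below gives $\E[\|\wh\Gamma-\Gamma_Z\|_\infty^2\mid Z]\le16/m$.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $\xi_\pm$ be obtained from $\xi_0$ by replacing $w$ with $w\pm\beta$, where $\beta>0$ is small. Then $\ell(\cdot,\xi_\pm)=T_\pm(\ell(\cdot,\xi_0))$, where $T_\pm$ shifts the log-odds by $\mp\beta/(w(1-w))+O(\beta^2)$. Also,
\begin{equation}\label{eq:lr}
\frac{dF_{\xi_\pm}}{dF_{\xi_0}}=1\pm\beta\Big(\frac{1-\ell(\cdot,\xi_0)}w-\frac{\ell(\cdot,\xi_0)}{1-w}\Big).
\end{equation}
Hence $\Gamma=(\Gamma_{\xi_+}+\Gamma_{\xi_-})/2$ tends to $\Gamma_{\xi_0}$ in the sense of Lemma~\ref{le:lagr} as $\beta\to0$.

We use two priors on $\theta$. In each, the groups in use have equal probabilities, and $\xi_e$ equals $\xi_+$ or $\xi_-$ according to a sign $s_e$.
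\begin{itemize}
\item[(a)] Let $k$ be the largest integer with $k2^k\le Q$, so that $k\ge c\log Q$. The groups are the pairs $(x,j)\in\{\pm1\}^k\times\{1,\dots,k\}$. An edge between $(x,j)$ and $(x',j')$ has sign $x_{j'}x'_j$. This prior is a point mass.
\item[(b)] Let $k=\lfloor Q/2\rfloor$. The groups are the pairs $(x,j)\in\{\pm1\}\times\{1,\dots,k\}$. An edge between $(x,j)$ and $(x',j')$ has sign $xx'\Sigma_{jj'}$, where $\Sigma$ is a uniformly random symmetric sign matrix.
\end{itemize}
For each $\theta$ in either prior, the signs $s_e$ are uniform and pairwise uncorrelated. Thus $\Gamma_\theta=\Gamma$ and $\pione=w$. For small $\beta$, these $\theta$ lie in $\Theta_Q(\cK)$, and also in $\Theta_Q(\cK,I,\kappa)$ under the last hypothesis of the theorem. Since $\Gamma_Z-\Gamma=(\av s_e)(\Gamma_{\xi_+}-\Gamma_{\xi_-})/2$, we have $\E\|\wh\Gamma-\Gamma\|_\infty^2\le C/m$. Also $\E\zeta(t_\Gamma)=0$. By Lemma~\ref{le:lagr}, \eqref{eq:oracle} and \eqref{eq:post}, the regret averaged over the prior is at least
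\begin{equation}\label{eq:avreg}
c\,\E\,\Loss(t_\Gamma)-C/m .
\end{equation}

We bound the contribution of one edge to the loss, say $e=(1,2)$. Write $Z_i=(x^i,j_i)$. Condition on all the variables defining $(\theta,Z)$ except one uniform sign, namely $x^1_{j_2}$ in case (a) and $\Sigma_{j_1j_2}$ in case (b). Flipping this sign changes $s_e$ and the signs of $N$ other edges.

In case (a), $\E N\le\bar N:=n/k$. In case (b), $\E N\le2n/k+n^2/k^2\le\bar N:=3n^2/k^2$. In both cases $\bar N\ge1$. By \eqref{eq:lr}, the Kullback--Leibler divergence between $F_{\xi_+}$ and $F_{\xi_-}$ is at most $C\beta^2$. Pinsker's inequality shows that the two conditional laws of $(X_{e'})_{e'\ne e}$ are at total variation distance $\mathrm{TV}\le C\beta\sqrt N$. Take $\beta^2=c_1/\bar N$ with $c_1$ small, so that $\E\,\mathrm{TV}\le1/2$.

The interval between $T_-^{-1}(t_\Gamma)$ and $T_+^{-1}(t_\Gamma)$ has length of order $\beta$. Let $\mathcal X$ be the set of $x$ for which $\ell(x,\xi_0)$ lies in its middle third. Then $(F_{\xi_+}\wedge F_{\xi_-})(\mathcal X)\ge c\beta$. For $x\in\mathcal X$, the values $\ell(x,\xi_\pm)$ lie on opposite sides of $t_\Gamma$, each at distance at least $c\beta$ from it.

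Under either sign, $X_e$ is independent of the other observations. So, given $X_e=x\in\mathcal X$, the two probabilities that $\varphi_e\ne\varphi_e^*$ add up to at least $1-\mathrm{TV}$. Therefore
\[
\E\big[|\ell_e-t_\Gamma|\ind{\varphi_e\ne\varphi_e^*}\big]\ge c\beta^2 .
\]
The same bound holds for every edge. One of the two priors has $\beta^2\ge c\,\eps_{n,Q}$, which dominates $C/m$ in \eqref{eq:avreg} for $n\ge n_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:point}]
We use $S_Z$ and $J_Z$ from the proof of Proposition~\ref{pr:main}, and write $t_Z,r_Z$ for $t_{\Gamma_Z},r_{\Gamma_Z}$. By Hoeffding's inequality for the group sizes, $\Gamma_Z$ is close enough to $\Gamma_\theta$ for Lemma~\ref{le:lagr}, outside an event of probability at most $C\exp(-cn)$. For such $Z$, the lemma gives
\[
\E[r-a\mid Z]\le(1-\alpha)r_Z+C/m.
\]
Since $J_Z(t_Z)=0$ and $c\le\Gamma_Z'\le C$ near $t^*$,
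\[
(t^*-\alpha)r_Z=\int_{[0,t_Z]}(t^*-u)\,d\Gamma_Z(u)\le S_Z-c(t_Z-t^*)^2\le S_Z-cJ_Z(t^*)^2 .
\]
By hypothesis, $J_Z(t^*)$ is a nondegenerate $U$-statistic, so its variance is at least $c/n$. Take expectations and use $\E S_Z=(t^*-\alpha)\Gamma_\theta(t^*)$ and \eqref{eq:oracle}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:free}]
Let $g$ be the standard normal density and $f$ the density of $F_{\xi_0}$. Set
\[
z=-2\sqrt{\log n},\qquad b=\int_{-\infty}^zg=o(1/m),\qquad\eta=\frac w{1-w}\exp(\mu z-\mu^2/2).
\]
Then $(1+\eta)(1-w)g(x)\le f(x)$ exactly when $x\ge z$. The function $\max\{f,(1+\eta)(1-w)g\}$ thus has integral $N\in[1,1+\eta b]$. Let $f'$ be its normalization.

Consider the configuration with null density $g$, marginal density $f'$ and $p_e=(1+\eta)(1-w)/N$ on every edge. Its $\ell$-values are $1\wedge(1+\eta)\ell(X_e,\xi_0)$. Its law of $X$ is within $m\eta b$ in total variation of the law under $\P_\theta$. Moreover, $\P_\theta(\min_eX_e<z)\le mb$. FDR control at this configuration therefore implies
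\[
\alpha\ge(1+\eta)\FDR(\theta,\varphi)-2m\eta b .
\]
Hence $\FDR(\theta,\varphi)\le\alpha-c\eta$ for large $n$. Lemma~\ref{le:lagr} with $\Gamma=\Gamma_{\xi_0}$ and \eqref{eq:post} give $\Reg(\theta,\varphi)\ge c\eta-C/m$, and $1/m=o(\eta)$.
\end{proof}

\subsection{Proof of Corollary~\ref{co:gauss}}

In the model $\Xi_=$, the density $\Gamma'_\xi(t)$ is positive and jointly continuous on $\Xi_=\times(0,1)$. For $\theta\in\Theta'$ we have $J_{\Gamma_\theta}(\alpha)\le-c$ and $J_{\Gamma_\theta}(t)-J_{\Gamma_\theta}(\alpha)\le t-\alpha$ for $t\ge\alpha$. So $t^*\ge\alpha+c$. Also,
\[
\gamma\le J_{\Gamma_\theta}(1)\le1-\Gamma_\theta(t^*),
\]
so $t^*\le1-c$ by compactness of $\cK$. Thus $\Theta'\subset\Theta_Q(\cK,I,\kappa)$ for some $I$ and $\kappa$ independent of $Q$. Theorems~\ref{th:tdr} and~\ref{th:fixed} give the upper bounds in (i).

For the lower bound, fix $w<1-\alpha-\gamma$ and take $\xi_0=(w,1,\mu)$ from Lemma~\ref{le:conc}. If $\xi_0$ is interior to $\cK$, apply Theorem~\ref{th:lower} to a small neighbourhood of $\xi_0$.

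For (ii), $\Gamma_\theta$ is continuous and increases strictly from $0$ to $1$ on an interval starting at zero. Hence $t^*$ and the oracle TDR are continuous and strictly increasing in $\alpha\in(0,\pizero)$. At most $Q(Q+1)/2$ levels give $t^*=\bar t(\xi_{q,l})$ for some $q,l$. At any other level, $\Gamma_\theta'$ is continuous and positive near $t^*$. The two theorems then apply with $\cK=\{\xi_{q,l}\}$ and with $I$ and $\kappa$ small. Finally, the rejection set \eqref{eq:proc} increases with $\alpha$. Approaching an exceptional level from below proves the last claim.\qed

\section{Supplementary material}\label{sec:supp}

\subsection{Main lemmas}

\begin{lemma}[Fluctuations]\label{le:fluct}
Under any configuration $M$ and for any cross-fitted estimator, $\E D_M^2\le8/n^2$ and $\E\sup_t|V(t)-v_M(t)|^2\le128/n^2$. The second bound also holds for $R(t)-\av M_e\{\ell(\cdot,\wh\xi_e)\le t\}$.
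\end{lemma}

\begin{proof}
Let $(b_j,Y_j)$, $j\le N$, be independent pairs with $b_j\in\{0,1\}$. Then
\begin{equation}\label{eq:sym}
\E\sup_t\Big|\sum_j\big(b_j\ind{Y_j\le t}-\E[b_j\ind{Y_j\le t}]\big)\Big|^2\le16N.
\end{equation}
Indeed, symmetrization costs a factor $4$. After sorting the $Y_j$, the symmetrized sums are partial sums of a martingale, and Doob's inequality bounds the mean of their maximal square by $4N$.

Now condition on $B$ and on the data outside fold $k$, and let $m_k$ be the size of this fold. Within the fold, the $\wh\xi_e$ are fixed and the $(A_e,X_e)$ are independent with their original laws. The fold's contribution to the vector whose norm is $mD_M$ is a sum of independent centred vectors, so its second moment is at most $m_k$. Its contribution to $m(V-v_M)$, or to the analogous process for $R$, is controlled by \eqref{eq:sym}. Adding the two folds gives the bounds $2/m$ and $32/m$, and $m\ge n^2/4$.
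\end{proof}

\begin{lemma}[Duality]\label{le:dual}
Let $h:\R^d\to\cH$ be smooth and compactly supported. Then $|\av\langle h(\wh\xi_e),M_e-M_e'\rangle|\le C_hD(M,M')$, where $C_h$ is controlled by the $L^2$ norms of the derivatives of $h$ of order at most $d$. Moreover, integration of a real Schwartz function $f$ is represented by a vector of $\cH$ that is linear in $f$ and has norm at most $C(\|f\|_2+\|f'\|_2)$.
\end{lemma}

\begin{proof}
Write $h(\xi)=\int\exp(-i\,y\cdot\xi)\tilde h(y)\,dy$. The average equals
\[
\int\big\langle\tilde h(y),\av\exp(i\,y\cdot\wh\xi_e)(M_e-M'_e)\big\rangle\,dy.
\]
By Cauchy--Schwarz, we may take $C_h^2=\int\|\tilde h(y)\|^2\prod_j\pi(1+y_j^2)\,dy$, and Plancherel's formula bounds this quantity. The second claim follows in the same way from Fourier inversion for $f$.
\end{proof}

\begin{lemma}[Lagrangian bound]\label{le:lagr}
Let $\Gamma_0$ satisfy Assumption~\ref{as:conc}, and let $I_0$ be a small compact neighbourhood of $t_{\Gamma_0}$. There are $c,C>0$ with the following property. Let $\Gamma$ be a distribution function on $[0,1]$ with $\int_0^1|\Gamma-\Gamma_0|+\|\Gamma-\Gamma_0\|_{C^1(I_0)}\le c$. Take any $\ell_e\in[0,1]$ and $\varphi_e\in\{0,1\}$, and put $r=\av\varphi_e$ and $a=\av\ell_e\varphi_e$. Let $\wh\Gamma$ be the empirical distribution function of the $\ell_e$, and define
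\[
\zeta(t)=\int_0^t(\wh\Gamma-\Gamma),\qquad\Loss(t)=\av|\ell_e-t|\,\big|\varphi_e-\ind{\ell_e\le t}\big|.
\]
Then
\begin{equation}\label{eq:lagr}
r-a-\lambda_\Gamma\Big(\frac ar-\alpha\Big)\le(1-\alpha)r_\Gamma+\Big(1+\frac{\lambda_\Gamma}{r_\Gamma}\Big)\zeta(t_\Gamma)-c\,\Loss(t_\Gamma)+C\|\wh\Gamma-\Gamma\|_\infty^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_\Gamma$ and $\Delta=\|\wh\Gamma-\Gamma\|_\infty$. As $\Gamma\to\Gamma_0$ in the stated sense, $t_\Gamma$, $r_\Gamma$ and $\lambda$ converge. The function $a_\Gamma$ converges uniformly on $[0,1]$, and in $C^2$ near $r_{\Gamma_0}$. Moreover, $\Psi_\Gamma'(r_\Gamma)=0$ and $\Psi_\Gamma(0)=\lambda\alpha$. By Assumption~\ref{as:conc}, there are therefore $r_0,c_0>0$ such that, for all $\Gamma$ close to $\Gamma_0$,
\[
r_0+\lambda\alpha\le(1-\alpha)r_\Gamma-c_0,\qquad\Psi_\Gamma(r)\le(1-\alpha)r_\Gamma-c_0(r-r_\Gamma)^2\quad\text{for }r\ge r_0 .
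\]
If $r<r_0$, the left side of \eqref{eq:lagr} is at most $r_0+\lambda\alpha$. Since $|\zeta|\le\Delta$ and $\Loss\le1$, the inequality then holds for small $c$ and large $C$.

Let $r\ge r_0$ and $t=\Gamma^{-1}(r)$. As $\Gamma'\ge c$ near $t_\Gamma$, we have $|t-t_\Gamma|\le C|r-r_\Gamma|$. We use the identities
\[
\Loss(u)=a-ur+\int_0^u\wh\Gamma\quad(0\le u\le1),\qquad a_\Gamma(r)=tr-\int_0^t\Gamma .
\]
They give $a=a_\Gamma(r)+\Loss(t)-\zeta(t)$. The left side of \eqref{eq:lagr} thus equals $\Psi_\Gamma(r)+(1+\lambda/r)(\zeta(t)-\Loss(t))$, which is at most
\[
(1-\alpha)r_\Gamma+(1+\lambda/r_\Gamma)\zeta(t_\Gamma)-c_0(r-r_\Gamma)^2+C\Delta|r-r_\Gamma|-\Loss(t).
\]
Here $C\Delta|r-r_\Gamma|\le c_0(r-r_\Gamma)^2/2+C\Delta^2$. Between $t_\Gamma$ and $t$, the function $\Gamma$ lies between $r_\Gamma$ and $r$, so
\[
\Loss(t_\Gamma)-\Loss(t)=\int_{t_\Gamma}^t(r-\wh\Gamma)\le C\big((r-r_\Gamma)^2+\Delta^2\big).
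\]
Combining these bounds gives \eqref{eq:lagr} for small $c$.
\end{proof}

\subsection{Gaussian model computations}

\begin{lemma}\label{le:gauss}
Assumption~\ref{as:reg} holds for $\Xi_=$. It holds for $\Xi_+$ when $\bar t(\cK)\cap I=\emptyset$.
\end{lemma}

\begin{proof}
The log-odds of $\ell(x,\xi)$ form a polynomial in $x$ whose coefficients are smooth in $\xi$. It has degree one on $\Xi_=$, and degree two with negative leading coefficient on $\Xi_+$. This gives (i). It also gives $|\nabla_\xi\ell(x,\xi)|\le C(1+x^2)\exp(-c|x|)$ locally uniformly in $\xi$, which implies (iii).

On $\Xi_=$, the region $\{\ell(\cdot,\xi)\le t\}$ is a half-line. On $\Xi_+$, it is $\R$ if $t>\bar t(\xi)$ and the complement of a bounded interval if $t<\bar t(\xi)$. In each case the endpoints are simple roots, so they are smooth in $(\xi,t)$. This gives (iv).

Smoothness in (ii) is clear. Suppose that the inequality in (ii) fails. Then there are $\xi_k\to\xi\in\cK$ and $\xi_k'\ne\xi_k$ with $\|F_{\xi_k}-F_{\xi'_k}\|=o(|\xi_k-\xi_k'|\wedge1)$. In particular, $F_{\xi_k'}\to F_\xi$ vaguely. Along a subsequence the weights converge, and each component of $F_{\xi_k'}$ converges vaguely to zero or to a possibly degenerate Gaussian law.

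Distinct Gaussian laws are linearly independent, so the limits are the two components of $F_\xi$ with their weights. They cannot be swapped: on $\Xi_=$ only the null is centred, and on $\Xi_+$ the null has the smaller variance. Thus $\xi_k'\to\xi$, and the differential of $F$ at $\xi$ vanishes in some nonzero direction.

Parametrize by the variances $v_0,v$, and let $\gamma_0,\gamma_1$ be the two characteristic functions. The directional derivative is
\[
\big(-\dot w-(1-w)\dot v_0u^2/2\big)\gamma_0(u)+\big(\dot w+iw\dot\mu u-w\dot vu^2/2\big)\gamma_1(u).
\]
As $\gamma_1/\gamma_0$ is not a rational function, both polynomials must vanish. The direction is then zero, a contradiction.
\end{proof}

The next proof removes Gaussian components with differential operators, a device used by \citet{LM} to learn mixtures.

\begin{lemma}\label{le:sep}
For all $N\ge1$ and $\epsilon,B>0$, there is $L$ with the following property. Let $v_0\in[0,B]$ and $|\beta|\le B$. Let $S,S'\subset\R\times[0,\infty)$ have at most $N$ points each, with $S$ at distance at least $\epsilon$ from $(0,v_0)$. Then there is $h\in\cH$ with $\|h\|\le L$ such that $H(\mu,v)=\langle h,\cN(\mu,v)\rangle$ satisfies
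\[
H(0,v_0)=1,\quad\partial_vH(0,v_0)=\beta,\quad|\partial_v^2H|\le L,\quad H=0\text{ on }S,\quad H\ge0\text{ on }S'.
\]
\end{lemma}

\begin{proof}
Consider points $(\mu_k,v_k)$, $1\le k\le N'\le2N$, at distances $d_k\ge\epsilon$ from $(0,v_0)$. Put $q_k(u)=i\mu_ku-(v_k-v_0)u^2/2$. We first show that, for all real $a,b,c_k$,
\begin{equation}\label{eq:sep}
\Big\|a+bu^2+\sum_kc_k\exp(q_k)\Big\|_{L^2(-1,1)}\ge c(N,\epsilon)(|a|+|b|).
\end{equation}
Let $\mathcal D_k=(\partial_u-q_k')/(1+d_k)$. It has the form $\lambda\partial_u-l(u)$, where $\lambda\in[0,1]$ and $l$ is affine with coefficient norm in $[\epsilon/(1+\epsilon),1]$. Such operators form a compact set. Each is injective on polynomials, because $lP$ has larger degree than $P'$ when $P\ne0$.

Acting on $P\exp(q_j)$, the operator $\mathcal D_k$ lowers the degree of $P$ if $j=k$, and raises it by at most one otherwise. Hence $\mathcal D=\mathcal D_{N'}^{2^{N'-1}}\cdots\mathcal D_2^2\mathcal D_1$ annihilates every $\exp(q_k)$.

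If \eqref{eq:sep} failed, there would be functions $f_j\to0$ in $L^2$ of the displayed form, with $|a_j|+|b_j|=1$. Along a subsequence, $N'$ is constant, and $a_j$, $b_j$ and the factors of the associated operators $\mathcal D^{(j)}$ converge. Then $\mathcal D^{(j)}f_j\to0$ as distributions. But $\mathcal D^{(j)}f_j=\mathcal D^{(j)}(a_j+b_ju^2)$ tends to a nonzero polynomial. This contradiction proves \eqref{eq:sep}.

Multiply the function in \eqref{eq:sep} by $\exp(-v_0u^2/2)$, which is bounded below on $[-1,1]$. The Hahn--Banach and Riesz theorems then give $h$, supported in $[-1,1]$, such that $H(0,v_0)=1$, $\partial_vH(0,v_0)=\beta$ and $H(\mu_k,v_k)=0$ for all $k$. Its norm is at most some $L_0(\epsilon)$, which also depends on $N$ and $B$. Because of the support of $h$, the function $H$ is $2\|h\|$-Lipschitz and $|\partial_v^2H|\le\|h\|$.

Finally, set $\epsilon_0=\epsilon$ and $\epsilon_{j+1}=\min\{\epsilon_j/2,1/(2L_0(\epsilon_j))\}$. For some $j\le N$, no point of $S'$ has its distance to $(0,v_0)$ in $[\epsilon_{j+1},\epsilon_j)$. Apply the construction to $S$ and to the points of $S'$ at distance at least $\epsilon_j$. At the remaining points of $S'$, we have $H\ge1-2L_0(\epsilon_j)\epsilon_{j+1}\ge0$. Take $L=\max_{j\le N}L_0(\epsilon_j)$.
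\end{proof}

\begin{lemma}\label{le:conc}
Let $0<w<1-\alpha$ and $\xi=(w,1,\mu)\in\Xi_=$. For all large $\mu$, $\Gamma=\Gamma_\xi$ satisfies Assumption~\ref{as:conc}.
\end{lemma}

\begin{proof}
The law $\Gamma$ has a smooth positive density on $(0,1)$, and $t_\Gamma\in(\alpha,1)$ because $1-w>\alpha$. With $t=\Gamma^{-1}(r)$,
\[
\Psi_\Gamma'(r)=\frac{tr-a_\Gamma(r)}{r^2}\big(\Lambda(r)-\Lambda(r_\Gamma)\big),\qquad\Lambda(r)=\frac{r^2(1-t)}{tr-a_\Gamma(r)}.
\]
The log-odds of $\ell(x,\xi)$ have slope $-\mu$ in $x$, and the density of $F_\xi$ is at most $(2\pi)^{-1/2}$. Hence
\[
(\log\Lambda)'(r)\le\frac2r-\frac{t'(r)}{t(1-t)}\le\frac2r-\mu\sqrt{2\pi}<0\qquad\text{for }1/\mu\le r<1 .
\]
If $r_\Gamma>1/\mu$, it is therefore the only maximizer of $\Psi_\Gamma$ on $[1/\mu,1]$, and $\Psi''_\Gamma(r_\Gamma)<0$.

As $\mu\to\infty$, $\Gamma$ tends weakly to the law with mass $w$ at $0$ and $1-w$ at $1$. So $a_\Gamma(r)\to(r-w)_+$, which gives $r_\Gamma\to w/(1-\alpha)$, $t_\Gamma\to1$ and $\lambda_\Gamma\to0$. On $[0,1/\mu]$ we have $\Psi_\Gamma\le1/\mu+\lambda_\Gamma\alpha\to0$, while $\Psi_\Gamma(r_\Gamma)\to w$. Thus $r_\Gamma$ is the only maximizer on $[0,1]$ for large $\mu$.
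\end{proof}

\end{document}
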